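# Critical velocity of a BCS superfluid in an elongated trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pair-breaking critical velocity of a Fermi superfluid with scattering length $a<0$ in a cylindrical harmonic trap. It is set by Andreev states in the outer shell of the cloud, far below the velocity at which hydrodynamics breaks down. Within the self-consistent quasiclassical theory we prove that $v_c\simeq \pi^{-1}v_F(k_Fa)^2(\hbar\omega_\perp/\mu_c)\ln^2(\mu_c/\hbar\omega_\perp)$ for a large cloud, and we obtain the first correction to this law. The exponent of $\hbar\omega_\perp/\mu_c$ is thus 1, instead of the 1/3 known for Bose and unitary gases.

## Introduction

Landau's criterion ties the stability of a superflow to the excitation spectrum of the fluid. In a uniform Fermi gas it selects phonons on the BEC side of the crossover and pair breaking on the BCS side [1], and the resulting threshold has been probed in trapped clouds [2]. A trap adds excitations of its own. Fedichev and Shlyapnikov found numerically that they lower the critical velocity of a cylindrical condensate [3], and Anglin computed the threshold of the surface modes of a large condensate [4]. Crépin, Leyronas and Chevy [5] treated an arbitrary equation of state, including $a<0$. They estimated $v_c$ as the phase velocity of the phonon branch where hydrodynamics fails. For Bose and unitary gases this gives a reduction by $(\hbar\omega_\perp/\mu_c)^{1/3}$.

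A Fermi superfluid also has quasiparticles bound to its edge. Baranov identified them in a spherical trap using quasiclassical equations [6], and they were later followed through the crossover [7] and studied at unitarity [8]. To our knowledge, the critical velocity they impose on the BCS side has not been determined. The local density approximation (LDA) gives zero, and its gradient corrections [9] fail near the surface.

Here we obtain this velocity, with its prefactor and first correction, from two-sided bounds on the self-consistent gap. For $a<0$ it is smaller than the estimate of [5] by a full power of $\hbar\omega_\perp/\mu_c$, up to logarithms.

## General scaling arguments

Take a balanced Fermi gas at zero temperature in the potential $m\omega_\perp^2\rho^2/2$, with chemical potential $\mu_c=p_F^2/2m$ and $p_F=\hbar k_F=mv_F$. The local Fermi momentum is $p=(p_F^2-m^2\omega_\perp^2\rho^2)^{1/2}$, and the trap force at the edge is $F=\omega_\perp p_F$. We regard the gap $\Delta\ge0$ as a function of $p$.

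In the quasiclassical theory [6,10], each classical trajectory of energy $\mu_c$ sees a gap $\Delta(t)$. With Riccati amplitudes [11] written as $\tanh\alpha$ and $\tanh\beta$, the Eilenberger equations at Matsubara energy $\varepsilon>0$ are

$$
\hbar\dot\alpha=\Delta-\varepsilon\sinh2\alpha,\qquad -\hbar\dot\beta=\Delta-\varepsilon\sinh2\beta . \tag{1}
$$

Their bounded solutions give the symmetrized anomalous propagator $f=\tanh[\alpha(0)+\beta(0)]$. The gap equation reads

$$
\Delta=\frac{2p|a|}{\pi\hbar}\langle J\rangle,\qquad J=\int_0^{\varepsilon_c}f\,d\varepsilon,\qquad \varepsilon_c=\frac{\kappa p^2}{2m}, \tag{2}
$$

where $\langle\cdot\rangle$ averages over the direction of motion at $t=0$. A uniform gas has $\Delta_{\rm LDA}\simeq\kappa(p^2/m)e^{-\pi\hbar/2p|a|}$. Mean-field theory corresponds to $\kappa=4/e^2$, and induced interactions change this number [12]. We leave $\kappa>0$ arbitrary.

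The quasiparticle energies on a trajectory form the spectrum of Andreev's operator

$$
\begin{pmatrix}-i\hbar\partial_t&\Delta(t)\\ \Delta(t)&i\hbar\partial_t\end{pmatrix}. \tag{3}
$$

Let $E_g$ be their smallest modulus. An axial flow $v$ shifts them by $vp_z$, so the pair-breaking critical velocity is

$$
v_c=\inf_{\rm trajectories}\frac{E_g}{|p_z|}. \tag{4}
$$

We begin with a heuristic estimate. A particle of momentum $p$ near the edge turns around in a time $\sim p/F$, so pairing matters only where $\Delta_{\rm LDA}\gtrsim\hbar F/p$. This defines a superfluid core $p\gtrsim p_*$, with

$$
p_*=\frac{\pi\hbar}{2|a|\Lambda},\qquad \Lambda^3e^{\Lambda}=\frac{\pi^3}{4(k_F|a|)^3}\frac{\mu_c}{\hbar\omega_\perp}. \tag{5}
$$

Equivalently, $p_*^3=m\hbar Fe^\Lambda$. For large $\Lambda$ the core has a sharp boundary and is surrounded by an almost normal shell.

A quasiparticle leaving the core at an angle $\varphi$ to the normal returns after a time $\tau=2p_*\cos\varphi/F$. Its lowest Andreev level is $\pi\hbar/2\tau$ [13], and its axial momentum is at most $p_*\sin\varphi$. The ratio is smallest at $45^\circ$, which suggests $v_c\simeq\pi\hbar F/2p_*^2$.

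The precise statement involves $\eta=p_*^2/p_F^2$ and $g=\sqrt{1-\eta}$. Define

$$
G=\frac{2}{\sqrt\eta}\max_{0<\varphi<\pi/2}\ \sin\varphi\,\arctan\!\Big(\frac{\sqrt\eta}{g}\cos\varphi\Big),\qquad
B=\frac{\sin\varphi_0\,(2\cos\varphi_0-1)}{gG\cos^2\varphi_0}, \tag{6}
$$

where $\varphi_0$ is the maximizer. One has $1\le G\le1/g$. As $\eta\to0$, $G\to1$ and $B\to2-\sqrt2$.

**Main result.** *Fix $\kappa>0$ and $\eta_0<1/2$. For $\Lambda$ large enough and $\eta\le\eta_0$, Eqs. (1)–(2) have a nonzero solution $\Delta\ge0$. For every such solution,*

$$
\frac{v_c}{v_F}=\frac{(k_Fa)^2\Lambda^2}{\pi G}\,\frac{\hbar\omega_\perp}{\mu_c}\left[1-B\,\frac{\ln\Lambda}{\Lambda}+O\!\left(\frac1\Lambda\right)\right], \tag{7}
$$

*where the remainder is bounded in terms of $\kappa$ and $\eta_0$ only.*

The leading term is $v_c=\pi\hbar F/2Gp_*^2$. At fixed $k_Fa<0$ and $\mu_c/\hbar\omega_\perp\to\infty$, we have $\Lambda\simeq\ln(\mu_c/\hbar\omega_\perp)$ and $\eta\to0$, which gives the law in the abstract. Neither explicit term depends on $\kappa$.

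For comparison, the criterion of [5] equates the depth of a surface mode with the local coherence length $\hbar p/m\Delta_{\rm LDA}$. This also selects $p\sim p_*$, but assigns it the velocity $p_*/m$. Equation (7) is smaller by a factor $\sim e^{-\Lambda}$. It is smaller than $v_F(\hbar\omega_\perp/\mu_c)^{1/3}$ by a factor $\sim e^{-2\Lambda/3}$.

The rest of the article proves Eq. (7).

## Comparison principles

We measure momenta in units of $p_*$, times in units of $p_*/F$, and energies in units of $\hbar F/p_*$. Then $0\le p\le P=\eta^{-1/2}$, and Eq. (2) becomes

$$
\Delta=\mathcal T[\Delta]\equiv\frac p\Lambda\langle J\rangle,\qquad \varepsilon_c=\frac\kappa2p^2e^\Lambda . \tag{8}
$$

The constants $C$, $c$ and those implied by $O(\cdot)$ depend only on $\kappa$ and $\eta_0$.

A trajectory with axial momentum $u=|p_z|$ and minimal transverse momentum $\ell$ obeys, up to a shift of time,

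$$
p(t)^2=u^2+\ell^2+(P^2-u^2-2\ell^2)\sin^2(t/P),\qquad 2\ell^2\le P^2-u^2. \tag{9}
$$

Hence $|\dot p|\le1$ and $|\ddot p|\le2/p$. At a given point, $\dot p$ is uniformly distributed over directions between $\pm\sqrt{1-\eta p^2}$. Every trajectory spends at least half of its period $\pi P$ at $p^2\ge P^2/2\ge1/(2\eta_0)>1$.

Equations (1) are scalar and contracting, so their bounded solutions lie between bounded sub- and supersolutions. Four properties follow.

**(i)** *$f$ increases with $\Delta$, and $f[\nu\Delta]\ge\nu f[\Delta]$ for $0\le\nu\le1$.* Indeed, $\nu\alpha$ is a subsolution for $\nu\Delta$ by convexity of $\sinh$, and $\tanh$ is concave.

**(ii)** *For any $T_\pm>0$,*

$$
J\le\frac1{2T_-}+\frac1{2T_+}+\int_{-T_-}^{T_+}k\Delta\,dt,\qquad k(t)=\frac{1-e^{-2\varepsilon_c|t|}}{2|t|}.
$$

The function $\operatorname{artanh}e^{-2\varepsilon(t+T_-)}+\int_{-T_-}^te^{-2\varepsilon(t-t')}\Delta(t')dt'$ is a supersolution for $\alpha$, infinite at $-T_-$. Treat $\beta$ likewise, use the subadditivity of $\tanh$, and integrate over $\varepsilon$.

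**(iii)** *For any $M>0$,*

$$
f\ge\int e^{-2\varepsilon|t|}\min(\Delta,M)\,dt-\tfrac12(M/\varepsilon)^3 .
$$

By (i) we may assume $\Delta\le M$. Then $\sinh2\alpha\le M/\varepsilon$ and $\sinh2\alpha-2\alpha\le(M/\varepsilon)^3/6$, and the same holds for $\beta$. Integrate Eqs. (1) and use $\tanh z\ge z-z^3/3$.

**(iv)** *If $\Delta\ge M$ for $T\le t\le T+S$, or on the mirror interval, then*

$$
f\ge e^{-2\varepsilon T}\left(1-2\varepsilon/M-e^{-MS}\right).
$$

On the mirror interval, $b=\tanh\alpha$ satisfies $\dot b\ge M(1-b)-2\varepsilon$. Afterwards $\dot b\ge-2\varepsilon b$, and finally $f\ge b(0)$. The other case follows by time reversal.

## High-density behaviour

The boundary of the core will turn out to lie at $p_b=1+\ln\Lambda/\Lambda$. Set $p_\pm=p_b\pm A/\Lambda$, where $A$ is a large constant depending only on $\kappa$. We show that every nonzero solution satisfies

$$
\Delta(p)\ge\underline\Delta(p)\equiv\Lambda^2\max(p-p_+,0). \tag{10}
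$$

We first evaluate $\mathcal T[\underline\Delta]$ at a point with $z=\Lambda(p-p_+)>0$. Along every trajectory through it, $\underline\Delta(t)\ge\Lambda z-\Lambda^2|t|$. Property (iii) with $M=\Lambda z$ gives

$$
f\ge\frac{\Lambda z}{\varepsilon}-\frac{\Lambda^2}{2\varepsilon^2}-\frac{(\Lambda z)^3}{2\varepsilon^3}.
$$

The energies above $\varepsilon_1=\Lambda(z+1/z)$ therefore contribute at least $\Lambda z[\ln(\varepsilon_c/\varepsilon_1)-1]$ to $J$.

If $z\le1$, a quarter of the directions have $\dot p\ge1/3$. Along them $\underline\Delta\ge\Lambda/4$ for $1/\Lambda\le t\le2/\Lambda$, so (iv) gives $f\ge1/10$ for $\varepsilon\le\Lambda/100$. These energies lie below $\varepsilon_1$ and add $c\Lambda$ to $\langle J\rangle$.

Since $\Lambda/p\le\Lambda-\ln\Lambda-A+1-z/2p$, we obtain

$$
\frac{\langle J\rangle}{\Lambda}-\Big(\frac\Lambda p+1\Big)z\ \ge\ z\Big[A-C+\frac z{2p}+2\ln p-\ln\Big(z+\frac1z\Big)\Big]+c\,\mathbb 1_{z\le1},
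$$

with $C$ and $c$ independent of $A$. For $z\ge1$ the bracket is at least $A-C-\ln4$. For $z\le1$ the first term is at least $z(A-C-\ln2+\ln z)\ge-e^{C-A}$. The right-hand side is thus nonnegative for large $A$, and

$$
\mathcal T[\underline\Delta]\ge(1+1/\Lambda)\,\underline\Delta. \tag{11}
$$

The iterates of $\underline\Delta$ under $\mathcal T$ increase by (i), and they are bounded because $f<1$. Their limit is a nonzero solution.

Now let $\Delta$ be any solution that does not vanish almost everywhere. For some $d>0$, it exceeds $d$ on a subset of $[d,P-d]$ of positive measure. From any point, a fixed solid angle of directions has $u$ and $\ell$ so small that the trajectory sweeps this interval in each period. Since $|\dot p|\le1$, the integral of $\Delta$ over a period is then bounded below, and so is $\alpha(0)$ for $1\le\varepsilon\le2$. Hence $\inf_{p\ge1}\Delta>0$.

We conclude with the standard argument for concave positive operators [14]. The largest $\nu\le1$ such that $\Delta\ge\nu\underline\Delta$ is positive. By (i) and Eq. (11), $\Delta=\mathcal T[\Delta]\ge\nu(1+1/\Lambda)\underline\Delta$. This forces $\nu=1$ and proves Eq. (10).

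## Low-density behaviour

In the shell the LDA gap is exponentially small. The actual gap is induced by the core, whose pair amplitude decays only algebraically into a clean normal region [15]. We first bound it and then find its exact form.

**Upper bound.** For $p<p_-$, put $x'=p_--p$, $y'=\Lambda x'$ and $h=1/(\Lambda x'^2)$. The supremum $Q$ of $\Delta/h$ is finite. For $|t|\le x'/2$ we have $\Delta(t)\le Qh(1+6|t|/x')$. With $\ln_+=\max(\ln,0)$, property (ii) for $T_\pm=x'/2$ yields

$$
\frac\Lambda p\,\frac\Delta h\le2y'+Q\left[4+\ln_+(\varepsilon_cx')\right].
$$

Let $N=\Lambda(2-p)=\Lambda-\ln\Lambda+A+y'$, so that $N\le\min(\Lambda/p,2\Lambda)$. For large $A$ the bracket is at most $N-y'/2-1$. If $Q\ge4$, it follows that $\Delta/h\le Q(1-1/2\Lambda)$ everywhere, contradicting the definition of $Q$.

Hence $Q<4$. In terms of $x=p_b-p$ and $y=\Lambda x$,

$$
\Delta\le\frac{16}{\Lambda x^2}\qquad(y\ge2A). \tag{12}
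$$

This step does not use the restriction on $\eta$.

**Exact tail.** We now show that

$$
\Delta=\frac{g}{4\Lambda x^2}\,[1+O(\sigma)],\qquad \sigma=y^{-1/4}+x^{1/2}\qquad(y\ge2A). \tag{13}
$$

Where $\sigma$ exceeds a small constant $\sigma_0$, this follows from Eq. (12). So let $\sigma<\sigma_0$ and write $s=\dot p(0)$. We have $\sigma^4y\ge1$, $x\le\sigma^2$ and $\langle|s|\rangle=g/2+O(\sigma)$. Also $|p(t)-p-st|\le2t^2$ for $|t|\le\sigma$. The key estimate is

$$
J=\frac{|s|}{2x}+\int_{-x/2}^{x/2}k\Delta\,dt+O(\sigma/x). \tag{14}
$$

To bound $J$ from above, use (ii) with $T_\pm=x/[\max(\pm s,0)+4\sigma]$. These times satisfy $x/2\le T_\pm\le x/4\sigma\le\sigma/4$. On the whole window $p(t)\le p_b-\sigma x$, so Eq. (12) gives $\Delta\le16\sigma^2/x$. The times $|t|>x/2$ then contribute $O(\sigma^2|\ln\sigma|/x)$, which proves one half of Eq. (14).

To bound $J$ from below, split the energy integral at $\varepsilon_2=1/(\sigma x)$.

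- *Below $\varepsilon_2$.* Suppose $s\ge8\sigma$ and put $T=x/(s-4\sigma)$. For $T\le t\le T+x$ we have $p(t)\ge p_b+3\sigma x$, so Eq. (10) gives $\Delta\ge\sigma y^2/x$. Property (iv) then gives $f\ge e^{-2\varepsilon T}[1-O(\sigma)]$, whose integral is $[|s|-O(\sigma)]/2x$. The case $s\le-8\sigma$ is symmetric, and for $|s|<8\sigma$ the same bound follows from $f\ge0$.
- *Above $\varepsilon_2$.* Set $\Delta$ to zero outside $|t|\le x/2$, which lowers $f$, and use (iii) with $M=64/(xy)$. We obtain the integral in Eq. (14), less at most $\varepsilon_2xM+M^3/4\varepsilon_2^2=O(\sigma/x)$.

This proves Eq. (14).

Next let $h_0=g/(4\Lambda x^2)$, $D=\Delta-h_0$ and $H=\sigma/(\Lambda x^2)$. For $|t|\le x/2$, the relative variations of $h_0$ and $H$ are $O(|t|/x)$. Moreover,

$$
K\equiv\int_{-x/2}^{x/2}k\,dt=\Lambda+\ln x+O(1),\qquad \frac\Lambda p-K=y-\ln y+O(1+xy)=y\,[1+O(\sigma)].
$$

Insert Eq. (14) into Eq. (8) and use $yh_0=g/4x$. The terms in $h_0$ cancel, leaving

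$$
\frac\Lambda pD=\Big\langle\int_{-x/2}^{x/2}kD\,dt\Big\rangle+O(yH).
$$

Let $Q'=\sup_{y\ge2A}|D|/H$, which is finite by Eq. (12). For small enough $\sigma_0$,

$$
\frac\Lambda p\frac{|D|}H\le Q'(K+C)+C_1y\le Q'\Big(\frac\Lambda p-\frac y2\Big)+C_1y .
$$

If $Q'\ge4C_1$, then $|D|/H\le Q'(1-1/8\Lambda)$ throughout $\sigma<\sigma_0$. The supremum must then come from $\sigma\ge\sigma_0$, where $|D|/H\le17/\sigma_0$. In either case $Q'$ is bounded independently of $\Lambda$, which proves Eq. (13).

## Variational approach and critical velocity

The square of the operator (3) splits into $-\partial_t^2+\Delta^2\pm\dot\Delta$. Time reversal about a turning point exchanges these two operators, so

$$
E_g^2=\inf_\psi\frac{\int(\dot\psi+\Delta\psi)^2dt}{\int\psi^2dt}. \tag{15}
$$

We bound this infimum on both sides using the Prüfer equation

$$
\dot\theta=2E-2\Delta\sin\theta. \tag{16}
$$

**(a)** *If a periodic $\theta$, bounded away from $0$ and $\pi$, satisfies Eq. (16) with "$\ge$", then $E_g\ge E$. Upward jumps are allowed.* Indeed, $w=E\cot(\theta/2)$ obeys $-\dot w+2\Delta w-w^2\ge E^2$, and

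$$
\int(\dot\psi+\Delta\psi)^2=\int(\dot\psi+\Delta\psi-w\psi)^2+\int(-\dot w+2\Delta w-w^2)\psi^2 .
$$

**(b)** *If a solution of Eq. (16) runs from $0$ to $\pi$, then $E_g\le E$.* Such a solution is the angle of a pair $(\psi,\chi)\propto(\sin\frac\theta2,\cos\frac\theta2)$ solving $\dot\psi+\Delta\psi=E\chi$ and $-\dot\chi+\Delta\chi=E\psi$. The product $\psi\chi$ vanishes at both ends and has derivative $E(\chi^2-\psi^2)$, so $\int\chi^2=\int\psi^2$ on this interval. Extend $\psi$ by zero to the left and by the decaying solution of $\dot\psi+\Delta\psi=0$ to the right. Its quotient (15) is at most $E^2$.

**A bound for all trajectories.** For $\bar p$ near 1, Eq. (9) shows that the time per period spent at $p<\bar p$ is

$$
\tau(\bar p)=2P\arctan\sqrt{\frac{\bar p^2-u^2-\ell^2}{P^2-\bar p^2-\ell^2}}, \tag{17}
$$

or zero if $u^2+\ell^2\ge\bar p^2$.

Let $p_c=p_++1/\Lambda$, so that $\Delta\ge\Lambda$ for $p\ge p_c$. Take $1/2P\le E\le\Lambda/2$ and $\theta_0=\arcsin(2E/\Lambda)\le\pi E/\Lambda$. In the region $p\ge p_c$, let $\theta$ fall from $\pi-\theta_0$ to $\theta_0$ according to $\dot\theta=-\Lambda\sin\theta$, and then stay constant. This satisfies the inequality in (a). The fall takes at most $(2/\Lambda)\ln(\Lambda/E)$, less than the time $\pi P/2$ available.

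For $p<p_c$, take $\dot\theta=2E$, followed by an upward jump to $\pi-\theta_0$. This closes the period if $2E\tau(p_c)\le\pi-2\theta_0$. Hence

$$
E_g\ge\frac{\pi}{2\,[\tau(p_c)+\pi/\Lambda]}. \tag{18}
$$

Trajectories with $u\ge p_c$ need a separate bound. They have $\Delta\ge\Lambda u/2$ everywhere, so (a) with $\theta=\pi/2$ gives $E_g/u\ge\Lambda/2$.

Now let $W(u,\ell)=u\,\tau(1)$. Since $P^2-1\ge1/\eta_0-1>1$, $W$ decreases with $\ell^2$ at a logarithmic rate bounded away from zero. At $\ell=0$ it is the function maximized in Eq. (6), with $u=\sin\varphi$. It is a product of $u$ and a concave function, so $\partial_u^2\ln W\le-1$. With $u_0=\sin\varphi_0$, we get

$$
W\le G-c\left[(u-u_0)^2+\ell^2\right]\qquad(u^2+\ell^2\le1). \tag{19}
$$

The inequalities $G\ge1$ and $W\le2u\sqrt{1-u^2}/g$ keep $u_0$ away from 0 and 1.

**Nearly optimal trajectories.** Let $(u,\ell)$ lie in a small fixed neighbourhood of $(u_0,0)$. Write $\tau=\tau(p_b)$, and measure time from the outward crossing of $p_b$. The crossing speed $s_b=|\dot p|$ is bounded below. On $[0,\tau/2]$ we have $x(t)=s_bt+O(t^2)$, and $x(t)\ge ct$ because $p^2$ is convex there. Choose $t_0=C/\Lambda$ so that $y\ge2A$ on $[t_0,\tau/2]$. Equation (13) gives

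$$
\Delta\le\frac C{\Lambda t^2},\qquad \int_{t_0}^{\tau/2}t\Delta\,dt=\frac{g\ln\Lambda}{4\Lambda s_b^2}+O(1/\Lambda).
$$

Solve Eq. (16) on this interval for $E$ close to $\pi/2\tau$, with $0\le\theta(t_0)\le C/\Lambda$. Then $0\le\theta\le Ct$, and one iteration gives $\theta=2Et+O(\ln(e\Lambda t)/\Lambda)$. Hence $\sin\theta=2Et+O(t^3+\ln(e\Lambda t)/\Lambda)$, and a second iteration gives

$$
\theta(\tau/2)=E\tau'+O(1/\Lambda),\qquad \tau'=\tau-\frac{g\ln\Lambda}{\Lambda s_b^2}. \tag{20}
$$

Equation (16) is invariant under $t\to\tau-t$, $\theta\to\pi-\theta$. We use this symmetry twice.

- For $E=\pi/2\tau'+C/\Lambda$, start from $\theta(t_0)=0$. Then $\theta(\tau/2)\ge\pi/2$. The solution stays above its mirror image after $\tau/2$, so it reaches $\pi$ and (b) applies.
- For $E=\pi/2\tau'-C/\Lambda$, leave the region $p\ge p_c$ with $\theta=\theta_0$ and use $\dot\theta=2E$ until $t_0$, which takes a time $O(1/\Lambda)$. Then follow Eq. (16), which gives $\theta(\tau/2)\le\pi/2$. Jump up to the mirror image and close the period in the core as before, so that (a) applies.

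Therefore $E_g=\pi/2\tau'+O(1/\Lambda)$. Since $\partial\tau/\partial\bar p=2/|\dot p|$,

$$
\frac{\pi u}{2E_g}=W+u\Big(\frac2{s_b}-\frac g{s_b^2}\Big)\frac{\ln\Lambda}\Lambda+O(1/\Lambda). \tag{21}
$$

The term $2/s_b$ comes from the displacement of the boundary from $p=1$ to $p_b$. The term $g/s_b^2$ comes from the induced gap in the shell, which the LDA misses.

By Eqs. (18) and (19), trajectories outside the neighbourhood have $\pi u/2E_g\le G-c$ and do not compete. Inside it, the coefficient of $\ln\Lambda/\Lambda$ is smooth in $u$ and $\ell^2$. By Eq. (19), evaluating it at $(u_0,0)$ changes the maximum by only $O(\ln^2\Lambda/\Lambda^2)$. At that point $s_b=g\cos\varphi_0+O(\ln\Lambda/\Lambda)$, so

$$
\frac{\pi}{2v_c}=G\left[1+B\frac{\ln\Lambda}\Lambda+O(1/\Lambda)\right].
$$

The unit of velocity is $\hbar F/p_*^2$, and restoring it proves Eq. (7).

The threshold $\eta=1/2$ is physical. For fixed $\eta>1/2$, Eq. (9) contains helices with $u>0$ and constant $p^2=(P^2+u^2)/2<1$, which never meet the core. On them $E_g=\Delta=O(1/\Lambda)$ by Eq. (12). The critical velocity is then $O(\hbar F/\Lambda p_*^2)$, smaller by at least a further factor $1/\Lambda$.

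## Conclusion

We have determined the pair-breaking critical velocity of an elongated BCS superfluid, including the self-consistent deformation of the gap near the edge. The critical quasiparticles circulate in the outer shell and, in a large cloud, meet the core at $45^\circ$. Their threshold is linear in $\hbar\omega_\perp/\mu_c$ up to logarithms. The hydrodynamic estimate of [5] therefore does not extend to $a<0$. Its predictions for Bose and unitary gases are unaffected.

Equation (7) is proved for the quasiclassical equations (1)–(4), which we have not derived from the many-body Hamiltonian. Their usual validity conditions hold in the relevant region: $p_*|a|/\hbar=\pi/2\Lambda$ is small, and the gap varies over $\sim e^\Lambda/\Lambda$ Fermi wavelengths. We therefore expect Hartree shifts, and strong coupling at the centre of the cloud, to affect only the remainder. Vortices and non-hydrodynamic collective modes were not analysed, and could only lower the threshold further.

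The convergence is logarithmic. For $\mu_c/\hbar\omega_\perp\approx30$ and $k_F|a|\approx1$, $\Lambda$ is below 3, so the formula is only indicative for such clouds. Its clearest signature would be an onset of dissipation in the outer shell that moves almost linearly with $\omega_\perp$ at fixed $\mu_c$ and $a$.
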